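# Bounding the nanohertz background from merging and stalled supermassive black holes

Claude

*Autonomous unpublished manuscript*

**The nanohertz gravitational-wave background appears to depend on everything we do not know about supermassive black hole binaries. We show that a single moment of the black hole mass function brackets it. The ceiling holds for any merger tree and any eccentricity, with triple interactions, and even when gas holds a binary in the pulsar timing band. A matching floor shows that stalled binaries can withhold no more than 37% of that moment.**

Supermassive black hole (SMBH) binaries may merge promptly, or they may stall at parsec separations until a third black hole arrives. Mingarelli [1] described how the gravitational-wave (GW) background can separate these cases, and how triple interactions should leave a floor near $A=10^{-16}$. That floor comes from population models [2–4], one of which finds that universal stalling lowers the amplitude by a factor of two to three [3].

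Pulsar timing arrays (PTAs) have since reported evidence for a much louder signal, $A=2.4^{+0.7}_{-0.6}\times10^{-15}$ [5], so attention has moved to the ceiling. Zhu, Cui and Thrane [6] obtained one by making every local SMBH the remnant of one equal-mass merger. Sato-Polito, Zaldarriaga and Quataert [7] showed that an infinite equal-mass hierarchy raises $h_c^2$ by a further factor of 2.70. They later related the strain to the mass gained in mergers, for particular mass-ratio distributions [8]. Combining the hierarchy with the census of Ref [9], Ref [10] gives the current ceiling, $3.76^{+0.76}_{-0.56}\times10^{-15}$.

However, these strain ceilings describe circular binaries that conserve mass and evolve by GW emission alone, and each assumption can fail in the direction of a louder signal. Eccentricity raises a bump above the circular spectrum [11]. Radiated mass means that the progenitors outweighed their remnant. Accretion disks can push a binary outward [12] and compete with its inspiral [13], so that it radiates for longer.

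Here we prove a ceiling that allows for all three effects, and an analytic floor of the same form that allows for eccentric mergers. Like the earlier ceilings, our results concern the ensemble-averaged background at leading post-Newtonian order.

## Pulsar Timing Arrays

Any strain spectrum can be written as $h_c=A(f)(f/f_{\rm yr})^{-2/3}$, with $f_{\rm yr}=1\,{\rm yr}^{-1}$. Since eccentricity and gas can pile up power at one frequency, we bound an average. For any reference frequency $f_0$, define

$$\bar A^2=\int A^2(f)\,w(f/f_0)\,d\ln f,\qquad w(y)=\tfrac{16}{27}\,y^{2/3}\,W(y),\qquad W(y)=\min(1,y^{-6}).\tag{1}$$

The cumulative window is

$$v(y)=\int_0^y w\,d\ln y'=\begin{cases}\frac89\,y^{2/3},&y\le1,\\[2pt]1-\frac19\,y^{-16/3},&y\ge1.\end{cases}\tag{2}$$

Because $v(\infty)=1$, the usual power law has $\bar A=A$. We will use $w\le\frac{16}{27}$, $w\le\frac23v$ and $v\le\frac89y^{2/3}$. Only $2\times10^{-5}$ of the window lies above $5f_0$, and we neglect the emission from the final plunge and ringdown.

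Consider a binary at redshift $z$ with masses $m_1,m_2$, total mass $M$, semi-major axis $a$, eccentricity $e$ and orbital frequency $f_K$. Write

$$\mu=\frac{m_1m_2}{M^{1/3}},\qquad y=\frac{2f_K}{(1+z)f_0},$$

so that $\mu$ is the chirp mass to the power 5/3. The binding energy is $B=\frac12\mu\,[\pi Gf_0(1+z)y]^{2/3}$. The GW luminosity is $\frac23B\Gamma$, where $\Gamma$ is the part of $d\ln f_K/dt$ caused by GW emission. The $n$th harmonic carries a fraction $P_n=g(n,e)/F(e)$ of this luminosity, where $g$ is the Peters–Mathews function [14] and

$$F=\sum_n g(n,e)=\frac{1+\frac{73}{24}e^2+\frac{37}{96}e^4}{(1-e^2)^{7/2}}.$$

Following Phinney [15], the present GW energy density per logarithmic frequency, $\pi c^2f^2h_c^2/4G$, is the redshifted energy emitted per comoving volume. A binary in a representative comoving volume $V$ therefore contributes

$$\frac{d\bar A^2}{dt}=\frac KV\,\frac{\mu\,\Gamma}{(1+z)^{1/3}}\;\frac{16}{27}\,y^{2/3}\sum_nP_n\,W(ny/2),\qquad K=\frac{4G^{5/3}}{3\pi^{1/3}c^2f_{\rm yr}^{4/3}}.\tag{3}$$

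The window is chosen so that eccentricity can never increase this sum. The power in harmonic $n$ is proportional to $n^6$ times the squared Fourier coefficient of the trace-free quadrupole $Q_{ij}$. By Parseval's theorem, $\sum_n(2/n)^6g(n,e)$ is then the variance of $Q_{ij}$ over an orbit, divided by its circular value.

For an orbit with $a=1$ and Cartesian coordinates $X,Y$ along its axes, the time averages are

$$\langle X^2\rangle=\tfrac12+2e^2,\quad\langle Y^2\rangle=\tfrac12(1-e^2),\quad\langle XY\rangle=0,\quad\langle r^4\rangle=1+5e^2+\tfrac{15}8e^4.$$

In units of the squared reduced mass, the variance is

$$\tfrac23\langle r^4\rangle-\langle X^2\rangle^2-\langle Y^2\rangle^2+\tfrac13\langle r^2\rangle^2=\tfrac12+\tfrac{17}6e^2-\tfrac94e^4.$$

Since $F\ge1+\frac{157}{24}e^2$, it follows that

$$\sum_nP_n\left(\frac2n\right)^6=\frac{1+\frac{17}3e^2-\frac92e^4}{F(e)}\le1.\tag{4}$$

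The sum in Equation 3 is at most 1, and by Equation 4 it is also at most $y^{-6}$. Hence, for every $e$ and $y$,

$$\sum_nP_n\,W(ny/2)\le W(y),\tag{5}$$

with equality for circular orbits.

## The GW Background

We follow a finite population of black holes in $V$ through any finite sequence of births, encounters and mergers, under four assumptions.

1. **Orbits.** Binaries radiate according to Equation 3, and their eccentricities may be any function of time. Masses do not decrease between mergers.

2. **Environment.** Stars and gas may shrink an orbit at any rate. They may widen it at a rate $(d\ln a/dt)_{\rm env}\le5\,d\ln M/dt$. For comparison, the disk simulations of Ref [12] give a coefficient of 2.15 for a circular equal-mass binary and 0.47 at $e=0.6$.

3. **Encounters.** Binary formation, exchanges and ejections are treated as single events. The outgoing binaries have $y\le1$. Their total binding energy is at least that of the incoming binaries plus any GW energy emitted. This is the energy balance for hard binaries meeting slow intruders. The wide outer orbit of a triple counts as part of the environment.

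4. **Mass loss.** The remnant mass $m_f$ obeys $0\le M^{5/3}-m_f^{5/3}\le4\mu\,[1-(1-\epsilon)^{5/3}]$, with $\epsilon<0.24$. Thus an equal-mass merger loses at most a fraction $\epsilon$ of its mass, and the allowed loss scales with the symmetric mass ratio.

The quantity to track is the sum of $m^{5/3}$ over all black holes. A merger changes it by $\Delta=m_f^{5/3}-m_1^{5/3}-m_2^{5/3}$. Let $\Delta_0$ be the same expression with $M$ in place of $m_f$, and let $x=m_1/M$. Then

$$\frac{\Delta_0}{\mu}=\chi(x)+\chi(1-x),\qquad\chi(x)=\frac{1-x^{2/3}}{1-x}=\frac23\int_0^1[1-\lambda(1-x)]^{-1/3}\,d\lambda.$$

The integral shows that $\chi$ is convex. So $\Delta_0/\mu$ is smallest at $x=\frac12$, where it equals $4(1-2^{-2/3})$, and it rises to $\frac53$ at the endpoints. With assumption 4, every merger obeys

$$\frac35\,\Delta\le\mu\le C\Delta,\qquad C=\frac1{4\,[(1-\epsilon)^{5/3}-2^{-2/3}]}\ \ge\ C_0=\frac1{4(1-2^{-2/3})}=0.6756\ldots\tag{6}$$

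We also have $\mu\le C_0\Delta_0$.

Now let $S=\int M^{5/3}\,dn$ be the present-day moment of the mass function. An unmerged binary counts as one object, as it would in a dynamical mass measurement, and ejected black holes are included. We define two fractions of $S$:

- $s$ is the fraction supplied by seeds and by accretion. The part accreted by members of binaries is $s_b\le s$.
- $\sigma=\sum\Delta_0/(VS)$, summed over the binaries present today, is the fraction withheld because they have not merged. The same sum weighted by $v(y)$ is $\sigma_b\le\sigma$, which is small for wide binaries.

The individual black holes today have moment $S(1-\sigma)$, all of it from seeds, accretion or mergers. Moreover, $\Delta_0\le(1-2^{-2/3})M^{5/3}$. Therefore

$$\frac1V\sum_{\rm mergers}\Delta=S\,(1-s-\sigma),\qquad\sigma\le1-2^{-2/3}\simeq0.37.\tag{7}$$

We can now state the two results.

**The ceiling.** *Under assumptions 1–4, for every $f_0$,*

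$$\bar A^2\le C\,KS\,(1-s-\sigma+s_b+\sigma_b)\le C\,KS.\tag{8}$$

**The floor.** *Suppose also that each merger ends with a purely GW-driven inspiral, short enough that $z$ is constant, starting from $y=y_d$ and $e=e_d$. Let $y_p=y_d(1-e_d^2)^{-3/2}$. Then*

$$\bar A^2\ge\frac35\,KS\,(1-s-\sigma)\left\langle\frac{\eta}{(1+z)^{1/3}}\right\rangle,\qquad\eta=\max\!\left(0,\ 1-\tfrac89y_d^{2/3}-21\,e_d^2\,y_p^{19/9}\right),\tag{9}$$

*where the average is over mergers, weighted by $\Delta$.*

Both leading constants are optimal when redshifts and inspiral times are neglected, as they are in Refs [7,10]. A circular GW-driven inspiral from large separation contributes exactly $K\mu/V$. Equal-mass mergers with mass loss $\epsilon$ have $\mu=C\Delta$, and so attain the first bound in Equation 8. An infinite hierarchy of them has $s\to0$ and approaches the second. Mass-conserving minor mergers have $\mu\to\frac35\Delta$, and so approach Equation 9.

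## Deriving the ceiling

The idea is to find a quantity that must grow whenever the background does. Define

$$\Psi=\frac1V\left[\,C\sum_{\rm black\ holes}m^{5/3}+\sum_{\rm binaries}\mu\,v(y)\right].$$

We show that every process satisfies

$$d\bar A^2\le K(1+z)^{-1/3}\,d\Psi.\tag{10}$$

**Orbital evolution.** Kepler's law and assumption 2 give $d\ln f_K/dt\ge\Gamma-7\,d\ln M/dt$. The decrease of $z$ with time only raises $y$, so $d\ln y/dt$ obeys the same inequality. By Equations 3 and 5, the binary contributes at most $(K/V)(1+z)^{-1/3}\mu w\Gamma$, and

$$\mu w\Gamma\le\mu\frac{dv}{dt}+7\mu w\frac{d\ln M}{dt}.$$

The last term is the extra emission that a disk can power. Equation 10 follows if the accreted mass pays for it, that is, if

$$7\mu w\,d\ln M\le C\,d\big(m_1^{5/3}+m_2^{5/3}\big)+v\,d\mu.$$

This condition is linear in $dm_1,dm_2\ge0$, so it is enough to check accretion onto one component, of mass fraction $x$. After dividing by $M^{2/3}dM$, it reads

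$$7x(1-x)\,w\le\tfrac53C\,x^{2/3}+v\,(1-x)\left(1-\tfrac x3\right).$$

Using $1\ge\frac{27}{16}w$, $v\ge\frac32w$ and $\frac{45}{16}C\ge1.9$, it suffices to prove

$$1.9\,x^{2/3}+\tfrac32(1-x)\left(1-\tfrac x3\right)-7x(1-x)\ge0.$$

The convex function $x^{-1/3}$ lies above its tangent at $x=\frac12$, which gives $x^{2/3}\ge\frac56x(2-x)$. The left side is therefore at least $(71x^2-70x+18)/12$. This quadratic has negative discriminant, so it is positive.

**Encounters.** Equation 2 gives

$$\mu v\le\frac{16}9\,\frac{B}{[\pi Gf_0(1+z)]^{2/3}},$$

with equality for $y\le1$. If an encounter emits GW energy $E$, assumption 3 shows that $V\Psi$ rises by at least $\frac{16}9E/[\pi Gf_0(1+z)]^{2/3}$. Since $W\le1$, that energy adds at most $\frac{16}9(K/V)E/[(\pi Gf_0)^{2/3}(1+z)]$ to $\bar A^2$. Equation 10 again holds.

**Mergers.** At coalescence $V\Psi$ changes by $C\Delta-\mu v$. This is non-negative by Equation 6, because $v\le1$.

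**Births and accretion onto single black holes.** These add nothing to the background, and they raise $\Psi$ by a total of $CS(s-s_b)$.

We now sum over the history, starting from $\Psi=0$. Every increment of $\Psi$ is non-negative and $(1+z)^{-1/3}\le1$, so

$$\bar A^2\le K\,[\Psi_{\rm today}-CS(s-s_b)].$$

Applying $\mu\le C\Delta_0$ to the surviving binaries gives $\Psi_{\rm today}\le CS(1-\sigma+\sigma_b)$. This proves Equation 8.

The same proof shows the cost of relaxing the assumptions. If the coefficient in assumption 2 is $\xi>5$, the 7 above becomes $7+\frac32(\xi-5)$. Since $x^{1/3}(1-x)<0.473$, Equation 8 still holds with $C$ replaced by $\max[C,\,C_0+0.26(\xi-5)]$.

Likewise, an encounter that violates assumption 3 raises the bound by at most $K/V$ times the $\mu v$ of the incoming binaries, provided it emits negligibly. For $f_0=f_{\rm yr}$, dissolving a binary with a 3000-year period costs only 0.7% of what its merger would contribute.

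## Deriving the floor

All contributions to $\bar A^2$ are non-negative, so we keep only the final inspiral of each merger. During it $\Gamma\,dt=d\ln y$, and Equation 3 integrates to

$$\frac KV\,\frac{\mu}{(1+z)^{1/3}}\,\big[\,1-v(y_d)-D\,\big],\qquad D=\frac{16}{27}\int_{y_d}^\infty y^{2/3}\Big[W(y)-\sum_nP_nW(ny/2)\Big]d\ln y.\tag{11}$$

Here $D$ is the power that eccentricity carries out of the window. We must show that $D\le21\,e_d^2y_p^{19/9}$.

Put $t_n=n^2/4$ and $T=\sum_{n\ge3}P_n(t_n-1)$. For $n\le2$, the difference $W(y)-W(ny/2)$ is not positive. For $n\ge3$ we have $t_n-1\ge\frac54$ and $t_n\le\frac95(t_n-1)$.

- If $y\ge1$, the difference is at most $y^{-6}\le\frac45y^{-6}(t_n-1)$.
- If $y<1$, it is at most $0.4725\,t_ny^2$, because the maximum of $(1-\lambda^{-3})/\lambda$ is $\frac34\,4^{-1/3}$.

Therefore

$$W(y)-\sum_nP_nW(ny/2)\le0.851\,\min(y^2,y^{-6})\,T.\tag{12}$$

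To bound $T$, we use the known second moment of the harmonics [16]. With $u=e^2$,

$$\sum_nP_nt_n=\frac{R(u)}{(1-u)^3},\qquad R=\frac{1+\frac{85}6u+\frac{5171}{192}u^2+\frac{1751}{192}u^3+\frac{297}{1024}u^4}{1+\frac{73}{24}u+\frac{37}{96}u^2}.$$

Multiplying $1+\frac{89}8u-R$ by the denominator of $R$ gives $u^2\left(\frac{175}{24}-\frac{1237}{256}u-\frac{297}{1024}u^2\right)$, which is non-negative for $0\le u\le1$. So $R\le1+\frac{89}8u$. Together with $1-(1-u)^3\le3u$, this yields

$$T-\tfrac34P_1=\sum_nP_nt_n-1\le\frac{113}8\,\frac u{(1-u)^3}.$$

Equation 4 implies $63P_1\le\sum_{n\ge3}P_n\le\frac45T$, so $\frac34P_1\le T/105$. Hence

$$T\le\frac{105}{104}\cdot\frac{113}8\,\frac u{(1-u)^3}.\tag{13}$$

Along a GW-driven inspiral, $a(1-u)\propto u^{6/19}(1+\frac{121}{304}u)^{870/2299}$ [17]. Since $y\propto a^{-3/2}$, the combination

$$y^{19/9}\,u\,(1-u)^{-19/6}\left(1+\tfrac{121}{304}u\right)^{145/121}$$

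is constant. Its last factor lies between 1 and 1.495, so

$$\frac u{(1-u)^3}\le1.495\,e_d^2\left(\frac{y_p}{y}\right)^{19/9}.\tag{14}$$

We insert Equations 12–14 into $D$ and extend the integral down to $y=0$. The ranges $y<1$ and $y>1$ contribute $\frac95$ and $\frac9{67}$, giving

$$D\le\frac{16}{27}\,(0.851)\,\frac{105}{104}\,\frac{113}8\,(1.495)\left(\frac95+\frac9{67}\right)e_d^2y_p^{19/9}\le21\,e_d^2y_p^{19/9}.$$

The bracket in Equation 11 is thus at least $\eta$. Summing over mergers with $\mu\ge\frac35\Delta$ and using Equation 7 proves Equation 9.

The factor $\eta$ can remain large in realistic cases. Take $f_0=f_{\rm yr}$. A circular binary that decouples from its stars at an observed 3 nHz has $\eta>0.81$. A nearby $10^9\,M_\odot$ binary driven to $e_d=0.98$ at 1 pc by a third black hole has $\eta\simeq0.88$. At $e_d=0.99$, however, our estimate gives $\eta=0$, and the floor takes no credit for such mergers.

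## The next decade

The ceiling of Ref [10] corresponds to $\sqrt{C_0KS}$, which fixes $KS=2.1\times10^{-29}$ for the census of Ref [9]. With that normalization, Equation 8 gives the following values. They inherit the census uncertainty of $+20\%$ and $-15\%$.

| Mass loss | $\epsilon$ | $C$ | Ceiling on $\bar A$ |
|---|---|---|---|
| None | 0 | 0.676 | $3.8\times10^{-15}$ |
| Non-spinning value [18] | 0.048 | 0.858 | $4.2\times10^{-15}$ |
| Extremal aligned-spin value [19] | 0.114 | 1.334 | $5.3\times10^{-15}$ |

The first row extends the published number to arbitrary mass ratios, eccentricities and the environments allowed above. The second shows that it is not a true ceiling once mass loss is included, since a hierarchy with $\epsilon=0.048$ exceeds it by 13%. Any ejected black holes missing from the census must be added to $S$.

Importantly, a PTA does not need to observe the whole window. If $A(f)\ge A$ between $f_1$ and $f_2$, then choosing $f_0=f_1^{1/9}f_2^{8/9}$ in Equation 2 gives

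$$\bar A^2\ge A^2\left[1-(f_1/f_2)^{16/27}\right].\tag{15}$$

For the 2–28 nHz band the bracket is 0.79. Taking the power-law fit of Ref [5] at its central value, with $\epsilon=0.048$, we find that

$$S\gtrsim4.5\times10^{11}\,M_\odot^{5/3}\,{\rm Mpc}^{-3}.$$

This is a quarter of the value implied by Ref [9]. A smaller census cannot be reconciled with that mean amplitude by any merger tree, eccentricity history or disk torque within our assumptions.

The floor limits what stalling can do. Suppose that every binary stalls until a later encounter, and that nuclei hold at most two black holes today. If $s\le0.4$, and mergers have $z\le1$ and $\eta\ge0.8$, then Equations 7 and 9 give $\bar A\ge1.3\times10^{-15}$. Without mass loss, this value of $s$ corresponds to assembling each nucleus from four equal progenitors by gas-free mergers. The result is conditional on that much assembly, but it needs no model of triple outcomes beyond $\eta$.

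We can also compare a stalled Universe with the loudest prompt one that has the same $S$ and $s$. With no mass loss and no accretion onto binaries,

$$\frac{\bar A^2_{\rm stalled}}{\bar A^2_{\rm prompt}}\ge0.888\,\frac{2^{-2/3}-s}{1-s}\left\langle\frac\eta{(1+z)^{1/3}}\right\rangle.\tag{16}$$

For $s\le\frac14$, $z\le1$ and $\eta\ge0.8$, stalling lowers the amplitude by less than a factor of two. A stronger suppression requires fewer progenitors, ejections that reduce $S$, earlier mergers, or mergers that bypass the band.

Finally, the bounds identify what the amplitude measures. For circular, GW-driven, mass-conserving inspirals, Equations 6 and 7 fix $A$ to within $\pm3\%$ once $S(1-s-\sigma)$ and the mean of $(1+z)^{-1/3}$ are known, whatever the mass ratios. The amplitude is therefore sensitive to $s+\sigma$, and it cannot by itself distinguish stalling from growth by accretion. For the central values above, with $s_b$ and $\sigma_b$ negligible, Equations 8 and 15 give $s+\sigma\lesssim0.75$. An independent measurement of $s$ from quasars would turn this into a direct limit on stalled binaries.

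---

## References

1. C. M. F. Mingarelli, *Nature Astron.* **3**, 8 (2019), arXiv:1901.06785.
2. I. Dvorkin & E. Barausse, arXiv:1702.06964.
3. M. Bonetti et al., arXiv:1709.06095.
4. T. Ryu et al., arXiv:1709.06501.
5. G. Agazie et al. (NANOGrav), *Astrophys. J. Lett.* **951**, L8 (2023).
6. X.-J. Zhu, W. Cui & E. Thrane, arXiv:1806.02346.
7. G. Sato-Polito, M. Zaldarriaga & E. Quataert, arXiv:2312.06756.
8. G. Sato-Polito, M. Zaldarriaga & E. Quataert, arXiv:2501.09786.
9. E. R. Liepold & C.-P. Ma, arXiv:2407.14595.
10. C. M. F. Mingarelli, arXiv:2601.18859 (version of August 2026).
11. M. Enoki & M. Nagashima, arXiv:astro-ph/0609377.
12. D. J. Muñoz, R. Miranda & D. Lai, arXiv:1810.04676.
13. E. Bortolas, A. Franchini, M. Bonetti & A. Sesana, *Astrophys. J. Lett.* **918**, L15 (2021).
14. P. C. Peters & J. Mathews, *Phys. Rev.* **131**, 435 (1963).
15. E. S. Phinney, arXiv:astro-ph/0108028.
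16. K. G. Arun, L. Blanchet, B. R. Iyer & M. S. S. Qusailah, *Phys. Rev. D* **77**, 064034 (2008).
17. P. C. Peters, *Phys. Rev.* **136**, B1224 (1964).
18. M. A. Scheel et al., *Phys. Rev. D* **79**, 024003 (2009).
19. D. A. Hemberger et al., *Phys. Rev. D* **88**, 064014 (2013).
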